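\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact limit on intrinsic phonon errors in analog quantum simulators with trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapped-ion simulators of the transverse-field Ising model obtain their spin couplings from phonons, and the same phonons degrade the simulation. We determine how far pulse shaping can reduce this error. For a given crystal and target couplings, a convex program defines a time $\Lambda$. To leading order in the duration $T$, no force along the Ising axis, of any shape or strength, keeps the infidelity below $\Lambda/T$ throughout the run. Explicit sequences of tones show that the constant is sharp, for every schedule of the transverse field. The same constant fixes the smallest phonon-induced loss in the spin-flip probabilities measured at the end of a run. For global beams in the rotating-wave approximation, $\Lambda$ is the least weighted trace of a positive semidefinite Loewner matrix. We evaluate it in closed form for every Hamiltonian generated by one beat note, including those with kink transitions. We also find a dichotomy in the number $N$ of ions: $\Lambda$ grows as $N$ if the couplings are an operator monotone function of the mode frequencies, and as $N^2$ for every other smooth function.
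\end{abstract}
\maketitle

\section{Introduction}

Quantum magnets with competing long-range interactions are hard to treat on a classical computer, especially out of equilibrium. They are natural targets for Feynman's program of simulating one quantum system with another~\cite{Feynman}, and crystals of trapped ions are among the most developed platforms for it~\cite{Monroe}. Two internal levels of each ion form a spin. A spin-dependent force couples the spins to the normal modes, and the exchange of phonons produces an Ising interaction~\cite{Porras}.

Without a transverse field, the phonons drop out whenever their phase-space trajectories close~\cite{Sorensen}. With a field they matter at all times. Porras, Cirac, and Deng estimated the resulting error for a constant force~\cite{Porras,Deng}. Wang and Freericks~\cite{WF} factorized the evolution operator of the driven system and showed that probabilities along the Ising axis are unaffected if the last factor can be neglected. For the general case they turned to numerics. They found that phonons break the spin-reflection symmetry, reduce the spin entanglement, and obscure the kink transition of Ref.~\cite{Lin} as the chain grows. They closed by asking for schemes that keep the spin energy scales large without populating the phonons.

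Wall, Safavi-Naini, and Rey later showed that a transverse field spoils the stroboscopic decoupling of spins and phonons~\cite{Wall}. The work closest to ours is that of Sheils, Wang, and Katz~\cite{Sheils}. By constraining temporal moments of the trajectories, they reduce the error at a chosen final time by orders of magnitude. What remains is a Debye--Waller term, set by the squared displacement during the run. They note that the displacement cannot vanish, since it also generates the couplings, but they do not determine how small it can be. Multitone drives have also been designed to engineer coupling graphs~\cite{Korenblit,Kyprianidis,Zhang}, and gates have been optimized numerically for power and for heating~\cite{Peleg,Huo}. To our knowledge, the least phonon error compatible with a given Ising model has not been found.

Here we find it. The lower bound covers all waveforms, at any temperature and with the transverse field on, and an explicit construction matches it. This answers the question of Ref.~\cite{WF} quantitatively. The idea of bounding a time-integrated excitation independently of the drive has a precedent in gates between two dipole-coupled or Rydberg atoms~\cite{Wesenberg,Doultsinos}.

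In Sec.~II, we set up the model, define the phonon cost $\Lambda$, and prove that it gives the optimal error. In Sec.~III, we evaluate $\Lambda$ for global beams, for the Hamiltonians of Ref.~\cite{WF}, and for large crystals, and we treat individual addressing. Section~IV discusses the scope of the results. Three technical steps are given in the appendices.

\section{Theory}

\subsection{Microscopic Hamiltonian and measure of error}

Consider $N\ge2$ ions and $N$ transverse modes with distinct frequencies $\omega_\nu>0$, real orthonormal eigenvectors $b^\nu$, and Lamb--Dicke parameters $\eta_\nu$. Put $g_{j\nu}=\eta_\nu b_j^\nu$ and $\hbar=1$. In the Lamb--Dicke limit,
\begin{equation}
H(t)=\sum_\nu\omega_\nu a_\nu^\dagger a_\nu+\sum_{j,\nu}g_{j\nu}\sigma_j^x\big[f_j(t)a_\nu^\dagger+f_j^*(t)a_\nu\big]+H_B(t),
\qquad H_B(t)=\sum_jB_j(t)\sigma_j^y .
\label{eq:H}
\end{equation}
The waveform $f(t)$ is any piecewise continuous function with values in a fixed subspace $\mathcal A$, which describes the available beams. We put no bound on its amplitude or bandwidth.

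We treat two models together. In the \emph{real-force model}, $\mathcal A$ is a real subspace of $\mathbb R^N$. The choice $f_j=-\Omega_j\sin\mu t$ then gives the Hamiltonian of Ref.~\cite{WF}. In the \emph{rotating-wave model}, used in Ref.~\cite{Sheils}, $\mathcal A$ is a complex subspace of $\mathbb C^N$. The modes start in a product $\rho$ of thermal states, and we write $\kappa_\nu=2\bar n_\nu+1$. The phonon ground state has $\kappa_\nu=1$.

For a real symmetric matrix $J$ with zero diagonal, let $\hat J=\sum_{j<k}J_{jk}\sigma_j^x\sigma_k^x$. The target evolution $V(t)$ obeys
\begin{equation}
i\partial_tV=\frac1T\Big[\hat J+\sum_jh_j(t/T)\sigma_j^y\Big]V,\qquad V(0)=1,\qquad 0\le t\le T .
\end{equation}
The dimensionless couplings $J\neq0$ and the continuously differentiable schedules $h_j$ are fixed, so changing $T$ runs the same simulation at another speed. The physical couplings are $J/T$. The applied field may differ from the target field, which allows any recalibration. We require only $|B_j(t)|\le B_0/T$ for some fixed $B_0\ge\max|h_j|$.

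Let $U(t)$ be the evolution operator of Eq.~(\ref{eq:H}) in the interaction picture of the free phonons. Expand an operator in Pauli strings as $X=\sum_PP\otimes X_P$, and define
\begin{equation}
\|X\|^2=2^{-N}\,{\rm Tr}(\rho X^\dagger X)=\sum_P\langle X_P^\dagger X_P\rangle_\rho .
\label{eq:norm}
\end{equation}
This seminorm is unchanged by any unitary on the left and by spin unitaries on the right. The \emph{infidelity} $\varepsilon(t)$ is the weight that the strings $P\ne1$ carry in $V^\dagger U$. It is one minus the entanglement fidelity of the spin evolution with the phonons traced out. The infidelity averaged over pure initial spin states is $2^N\varepsilon/(2^N+1)$~\cite{Nielsen}.

The target conserves the spin reflection $\Pi=\prod_j\sigma_j^y$. Write $X_{\rm odd}=(X-\Pi X\Pi)/2$. The mean probability that the phonons have reversed $\Pi$ is
\begin{equation}
p(t)=\|U_{\rm odd}\|^2=\|(V^\dagger U)_{\rm odd}\|^2\le\varepsilon(t),
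\label{eq:parity}
\end{equation}
where the inequality holds because the identity string is even.

Below, operator remainders are measured in the seminorm (\ref{eq:norm}), and times in a fixed unit. Constants written as $C$ or $O(\cdot)$ may depend on the crystal, $\mathcal A$, $\kappa_\nu$, $J$, $h_j$, and $B_0$. They never depend on $t$ or $T$. In the lower bounds they depend on the waveform only through the assumed bound on its error.

\subsection{Factorization of the time evolution operator}

We use the factorization of Ref.~\cite{WF}, which holds for any waveform. Define
\begin{equation}
\alpha_{j\nu}(t)=g_{j\nu}\int_0^tf_j(t')e^{i\omega_\nu t'}dt',\qquad
\phi_j=\sum_\nu(\alpha_{j\nu}a_\nu^\dagger+\alpha_{j\nu}^*a_\nu),\qquad
W=\sum_j\sigma_j^x\phi_j .
\end{equation}
The generator of $U$ is $\dot W+H_B$. The commutator $[W,\dot W]$ contains only the $\sigma_j^x$, so it commutes with $W$ and $\dot W$. Up to a scalar, $\frac i2[W,\dot W]=\partial_t\hat\Theta$, where $\Theta(0)=0$ and
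\begin{equation}
\dot\Theta_{jk}=-\sum_\nu{\rm Im}\big(\alpha_{j\nu}^*\dot\alpha_{k\nu}+\alpha_{k\nu}^*\dot\alpha_{j\nu}\big),\qquad j\ne k .
\label{eq:theta}
\end{equation}
Dropping a global phase, we obtain
\begin{equation}
U=e^{-iW}U_{\rm spin}U_{\rm ent}.
\label{eq:factor}
\end{equation}
Here $U_{\rm spin}$ is generated by $\partial_t\hat\Theta+H_B$, and $U_{\rm ent}$ is generated by
\begin{equation}
\tilde H=U_{\rm spin}^\dagger\big(e^{iW}H_Be^{-iW}-H_B\big)U_{\rm spin}.
\end{equation}
We do not assume that $U_{\rm ent}$ is negligible. In general it contributes to the error at the same order as $e^{-iW}$. Both are controlled by the \emph{dressing}
\begin{equation}
D(t)=\|W\|^2=\sum_j\langle\phi_j^2\rangle=\sum_{j,\nu}\kappa_\nu|\alpha_{j\nu}|^2\equiv\|\alpha\|^2 .
\end{equation}
Let $d$ be the maximum of $D$ up to time $t$, and let $R(t)=\int_0^t\tilde H\,dt'$. Appendix~A shows that, as long as $d\le1$,
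\begin{gather}
\|\tilde H\|\le\frac{C\sqrt D}{T},\qquad \|U_{\rm ent}-1\|\le\frac CT\int_0^t\sqrt{D}\,dt',
\label{eq:first}\\
U=(1-iW)U_{\rm spin}-iU_{\rm spin}R+O(d).
\label{eq:second}
\end{gather}

\subsection{Phonon cost of the Ising couplings}

We first ask how small $D$ can be when $\Theta$ is prescribed. For real $\mu\notin\{\omega_\nu\}$, the steady response to the force $ce^{-i\mu t}$ has $\dot\Theta=\mathcal J$ and $D=\mathcal D$, with
\begin{equation}
\mathcal J_{jk}(\mu,c)=2\,{\rm Re}(c_j^*c_k)\sum_\nu\frac{g_{j\nu}g_{k\nu}}{\mu-\omega_\nu}\quad(j\ne k),\qquad
\mathcal D(\mu,c)=\sum_{j,\nu}\frac{\kappa_\nu g_{j\nu}^2|c_j|^2}{(\mu-\omega_\nu)^2}.
\end{equation}
In the rotating-wave model, a \emph{tone} is such a force with $c\in\mathcal A$. In the real-force model, a tone is $ce^{-i\mu t}+{\rm c.c.}$ with $\mu>0$ and $c\in\mathcal A+i\mathcal A$. Its $\mathcal J$ and $\mathcal D$ are then the sums of the values at $(\mu,c)$ and $(-\mu,c^*)$. We define the \emph{phonon cost}
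\begin{equation}
\Lambda(J)=\inf\Big\{\sum_m\mathcal D_m:\ \sum_m\mathcal J_m=J\Big\},
\label{eq:Lambda}
\end{equation}
where the infimum runs over finite sets of tones. It has the dimension of time, and it is unchanged when all the $\eta_\nu$ are rescaled together.

Let $\mathcal S$ be the real span of the off-diagonal parts of the matrices ${\rm Re}(c_j^*c_k)g_{j\nu}g_{k\nu}$ with $c\in\mathcal A+i\mathcal A$. Every $\mathcal J$ lies in $\mathcal S$. Conversely, rescale $c$ by $|\mu-\omega_\nu|^{1/2}$ and let $\mu\to\omega_\nu$ from either side. This gives each spanning matrix, with either sign, as a limit. Sums of tones therefore form a convex cone that is dense in the finite-dimensional space $\mathcal S$, and so equals it. We assume $J\in\mathcal S$, which says that the beams can produce the target.

On $\mathcal S$, the function $\Lambda$ is finite, subadditive, and positively homogeneous. The Hahn--Banach theorem gives a linear functional $Y\cdot J'=\sum_{j<k}Y_{jk}J'_{jk}$ such that
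\begin{equation}
Y\cdot J=\Lambda(J),\qquad Y\cdot\mathcal J\le\mathcal D\quad\text{for every tone}.
\label{eq:dual}
\end{equation}
Any $Y$ with the second property obeys $Y\cdot J\le\Lambda(J)$. Hence $\Lambda(J)$ is also the maximum of $Y\cdot J$ over all such $Y$.

Now take an arbitrary waveform that closes all loops, $\alpha(T)=0$, and let $\tilde f(\mu)=\int fe^{i\mu t}dt$. The functions $y_{j\nu}=e^{-i\omega_\nu t}\alpha_{j\nu}$ vanish outside $[0,T]$ and obey $\dot y_{j\nu}=-i\omega_\nu y_{j\nu}+g_{j\nu}f_j$. Their transforms are $ig_{j\nu}\tilde f_j/(\mu-\omega_\nu)$. Since $\alpha_{j\nu}^*\dot\alpha_{k\nu}=y_{j\nu}^*g_{k\nu}f_k$, Plancherel's theorem gives
\begin{equation}
\Theta(T)=\int\frac{d\mu}{2\pi}\,\mathcal J\big(\mu,\tilde f(\mu)\big),\qquad
\int_0^TD\,dt=\int\frac{d\mu}{2\pi}\,\mathcal D\big(\mu,\tilde f(\mu)\big).
\end{equation}
The integrands belong to tones, once $\mu$ is paired with $-\mu$ in the real-force model. This passage from the frequency domain to the time domain is familiar from control theory~\cite{Willems}. Integrating Eq.~(\ref{eq:dual}) yields
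\begin{equation}
\int_0^TD\,dt\ge Y\cdot\Theta(T).
\label{eq:closed}
\end{equation}
Thus \textit{every waveform that closes its loops and produces the couplings $J$ has $\int_0^TD\,dt\ge\Lambda(J)$, whatever its duration and power.}

We also need a version for open pieces of a trajectory. Let $\bar\alpha$ be the time average of $\alpha$ on $[t_1,t_2]$. Appendix~B shows that
\begin{equation}
\int_{t_1}^{t_2}\|\alpha-\bar\alpha\|^2dt\ge Y\cdot\big[\Theta(t_2)-\Theta(t_1)\big]-C\max_{[t_1,t_2]}D .
\label{eq:open}
\end{equation}

\subsection{Accuracy limit with a transverse field}

Equation~(\ref{eq:closed}) does not yet limit the accuracy. A waveform might use $U_{\rm ent}$ to cancel $e^{-iW}$, or it might use the field to imitate the target with a different $\Theta$. We exclude both possibilities in three steps. Consider waveforms and applied fields, one for each $T$ in a sequence tending to infinity, such that $\max_t\varepsilon(t)=O(1/T)$. We call this a \emph{tracking family}.

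First we show that the dressing is small. The operator $U_{\rm spin}$ commutes with $\Pi$, while $W$ anticommutes with it. The odd part of $e^{-iW}U_{\rm spin}$ is therefore $-i\sin(W)\,U_{\rm spin}$. The moments of $W$ in each Ising configuration are Gaussian, so $\|\sin W-W\|=O(D^{3/2})$. Hence $\|\sin W\|\ge\sqrt D/2$ as long as $D$ stays below some constant $d_0\le1$. Up to the first time at which $D=d_0$, Eqs.~(\ref{eq:parity}), (\ref{eq:factor}), and (\ref{eq:first}) give
\begin{equation}
\tfrac12\sqrt{D(t)}\le\sqrt{\varepsilon(t)}+\frac CT\int_0^t\sqrt D\,dt' .
\end{equation}
Gr\"onwall's inequality then gives $D=O(1/T)$. Since $D$ is continuous and starts at zero, it never reaches $d_0$ when $T$ is large. So $D=O(1/T)$ on the whole run.

Second, we show that $\Theta(T)$ is close to $J$. By the first step, $U=U_{\rm spin}+O(T^{-1/2})$. The traceless part of the unitary $V^\dagger U_{\rm spin}$ is then $O(T^{-1/2})$, so
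\begin{equation}
U_{\rm spin}(t)=e^{i\gamma(t)}V(t)+O(T^{-1/2})
\label{eq:follow}
\end{equation}
for a real $\gamma(t)$. Divide the run into $M=\lceil T^{1/4}\rceil$ equal windows, and let $t$ lie in the window that starts at $t_1$. Expand the propagators $U_{\rm spin}(t,t_1)$ and $V(t,t_1)$ in powers of their fields, keeping the Ising terms exact. The first-order terms flip one spin and have no diagonal elements in the Ising basis. The higher terms are $O(M^{-2})=O(T^{-1/2})$, however large $\dot\Theta$ may be.

Put $\Delta=\Theta(t)-\Theta(t_1)-J(t-t_1)/T$, and let $\Delta(s)$ be the eigenvalue of $\hat\Delta$ in the configuration $s$. Comparing diagonal elements by means of Eq.~(\ref{eq:follow}), we find $e^{-i[\Delta(s)-\Delta(s')]}=1+O(T^{-1/2})$ for all $s,s'$. The exponent is continuous in $t$ and vanishes at $t_1$, so it is itself $O(T^{-1/2})$. Since $\hat\Delta$ is traceless, $\Delta=O(T^{-1/2})$. Adding the windows gives
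\begin{equation}
\Theta(T)=J+O(T^{-1/4}).
\label{eq:phases}
\end{equation}

Third, we show that $U_{\rm ent}$ varies too slowly to cancel the part of $W$ that generates the couplings. The odd part of Eq.~(\ref{eq:second}) gives
\begin{equation}
\sqrt{p(t)}=\|W(t)-Z(t)\|+O(1/T),\qquad Z=-U_{\rm spin}R_{\rm odd}U_{\rm spin}^\dagger .
\end{equation}
By Eq.~(\ref{eq:first}), $R=O(T^{-1/2})$, and $R$ changes by $O(T^{-1/2}/M)$ within a window. By Eq.~(\ref{eq:follow}), $U_{\rm spin}$ changes by $O(1/M)$ within a window, apart from a phase. Consequently,
\begin{equation}
p(t)=\|W(t)-Z(t_1)\|^2+O\big(1/(MT)\big).
\end{equation}
The mean square distance of $W(t)$ from a constant operator is smallest when that operator is the time average of $W$. The integral of $\|W(t)-Z(t_1)\|^2$ over the window is therefore at least $\int\|\alpha-\bar\alpha\|^2dt$. We apply Eq.~(\ref{eq:open}) in each window and add. The errors total $O(M/T+1/M)$, and Eq.~(\ref{eq:phases}) gives
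\begin{equation}
\int_0^T\varepsilon\,dt\ \ge\ \int_0^Tp\,dt\ \ge\ \Lambda(J)-O(T^{-1/4}).
\label{eq:main}
\end{equation}
It follows that $\liminf T\max_t\varepsilon\ge\Lambda(J)$ for arbitrary waveforms, since a subsequence that violated this would be a tracking family.

For the converse, take any set of tones in Eq.~(\ref{eq:Lambda}), with total cost $\Lambda'$. Play them in turn under smooth envelopes, in cycles of length about $T^{1/3}$, and apply the target field unchanged. Appendix~C shows that this is a tracking family with $\int_0^T\varepsilon\,dt\to\Lambda'$. In the rotating-wave model, $T\max_t\varepsilon$ can also be brought arbitrarily close to $\Lambda'$.

We have reached our main result. \textit{In both models, and for every field schedule, each tracking family obeys Eq.~(\ref{eq:main}), and $\Lambda(J)$ cannot be replaced by a larger constant. In the rotating-wave model, the optimum over all waveforms and applied fields is}
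\begin{equation}
\lim_{T\to\infty}\ T\,\inf_{f,B}\ \max_{0\le t\le T}\varepsilon(t)=\Lambda(J).
\label{eq:law}
\end{equation}
The bound already holds for $p$. The breaking of the spin-reflection symmetry seen in Ref.~\cite{WF} is thus unavoidable, and it accounts for the whole optimal error at leading order.

\subsection{Spin-state probabilities at the end of a run}

The factor $e^{-iW}$ is invisible in a measurement along the Ising axis~\cite{WF}, and it is absent once the loops have closed. We now show that $\Lambda$ also governs an experiment with both of these features.

Prepare an Ising configuration $s$, and let $s^j$ be $s$ with spin $j$ reversed. While the force is on, replace $H_B$ by the weak rotating transverse field $(\vartheta/T)(e^{-iEt/T}\tau_j+{\rm H.c.})$. Here $\tau_j=|{-s_j}\rangle\langle s_j|$ acts on ion $j$, and $E=J(s^j)-J(s)$. This field is resonant in the target model, where the probability of finding $s^j$ at time $T$ is $\vartheta^2$ to lowest order in $\vartheta$. Write the true lowest-order probability as $r_j\vartheta^2$.

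First-order perturbation theory about $e^{-iW}e^{-i\hat\Theta}$ gives the amplitude $-i(\vartheta/T)\int_0^TG_j\,dt$, up to a unitary on the left, with
\begin{equation}
G_j(t)=e^{i[\Theta(s^j)-\Theta(s)-Et/T]}\,e^{iW(s^j)}e^{-iW(s)} .
\label{eq:G}
\end{equation}
This operator is $e^{-2is_j\phi_j(t)}$ times a phase. The thermal average of $G_j^\dagger(t)G_j(t')$ therefore has modulus $\exp\{-2\langle[\phi_j(t)-\phi_j(t')]^2\rangle\}$, and
\begin{equation}
1-r_j=\iint\frac{dt\,dt'}{T^2}\Big[1-{\rm Re}\langle G_j^\dagger(t)G_j(t')\rangle\Big]
\ge\iint\frac{dt\,dt'}{T^2}\Big[1-e^{-2\langle[\phi_j(t)-\phi_j(t')]^2\rangle}\Big].
\label{eq:r}
\end{equation}
With $d=\max_tD\le1/4$, the exponent has modulus at most $8d$. We use $1-e^{-x}\ge x(1-x/2)$ and sum over $j$. The identity $\iint\|\alpha(t)-\alpha(t')\|^2=2T\int\|\alpha-\bar\alpha\|^2$ and Eq.~(\ref{eq:open}) then give
\begin{equation}
\sum_j(1-r_j)\ge\frac4T\,(1-4d)\big[Y\cdot\Theta(T)-Cd\big].
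\label{eq:sumrule}
\end{equation}
For the waveforms of Appendix~C, the left side is $4\Lambda'/T+o(1/T)$.

Hence \textit{among all waveforms with $\Theta(T)\to J$ and $\max_tD\to0$, the smallest total relative loss of spin-flip probability is $4\Lambda(J)/T$ to leading order, for every initial configuration.} Neither loop closure nor conditions on temporal moments can lower it. At the optimum this loss is the Debye--Waller effect that remains in Ref.~\cite{Sheils}. Its thermal mean can be offset by raising the field, but its dependence on the phonon occupations cannot.

\section{Explicit results}

In this section we use the rotating-wave model with a common Lamb--Dicke parameter, which we absorb into $f$, so that $g_{j\nu}=b_j^\nu$. This is the usual description of a narrow transverse band. We order the modes as $\omega_1>\dots>\omega_N$, with $\omega_1=\omega_{CM}$ the center-of-mass mode.

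\subsection{Global beams}

Let all ions feel the same force. The couplings in $\mathcal S$ then have the known form~\cite{Kyprianidis}
\begin{equation}
J_{jk}=2\sum_\nu\lambda_\nu b_j^\nu b_k^\nu,\qquad j\ne k .
\end{equation}
The weights $\lambda_\nu$ are unique up to a common constant. Indeed, two choices differ by a diagonal matrix that commutes with the dynamical matrix. All off-diagonal Coulomb elements of the latter are nonzero, so this diagonal matrix is a multiple of the identity. The target therefore fixes the divided differences
\begin{equation}
L_{\nu\nu'}=\frac{\lambda_\nu-\lambda_{\nu'}}{\omega_\nu-\omega_{\nu'}},\qquad\nu\ne\nu' .
\label{eq:Loewner}
\end{equation}

A tone with common amplitude $c$ has $\lambda_\nu=|c|^2/(\mu-\omega_\nu)$. With $z_\nu=|c|/(\mu-\omega_\nu)$, its divided differences are $z_\nu z_{\nu'}$ and its cost is $\sum_\nu\kappa_\nu z_\nu^2$. Any set of tones that produces $J$ thus completes Eq.~(\ref{eq:Loewner}) to a positive semidefinite matrix $L=\sum_mz_mz_m^T$, with cost $\sum_\nu\kappa_\nu L_{\nu\nu}$.

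To go back from a completion to tones, we use the matrix pencil of rational interpolation~\cite{Mayo}. Suppose first that $L$ is positive definite. Let $\hat\omega={\rm diag}(\omega_\nu)$ and $\mathbf 1=(1,\dots,1)^T$. Equation~(\ref{eq:Loewner}) says that $L'=L\hat\omega+\lambda\mathbf 1^T$ is symmetric. Simultaneous diagonalization gives a basis $z_1,\dots,z_N$ and real numbers $\mu_m$ with
\begin{equation}
L=\sum_mz_mz_m^T,\qquad L'=\sum_m\mu_mz_mz_m^T .
\end{equation}
Expand $\lambda=\sum_mc_mz_m$. Comparing the coefficients of $z_m$ in $L'-L\hat\omega=\lambda\mathbf 1^T$ gives $(\mu_m-\hat\omega)z_m=c_m\mathbf 1$. If $c_m\ne0$, then $\mu_m$ is off resonance and $z_{m\nu}=c_m/(\mu_m-\omega_\nu)$. The tones $(\mu_m,c_m)$ with $c_m\neq0$ therefore produce exactly the weights $\lambda$, at a cost of at most $\sum_\nu\kappa_\nu L_{\nu\nu}$. If $L$ is singular, we first add an arbitrarily small multiple of the identity.

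We conclude that \textit{for global beams,}
\begin{equation}
\Lambda=\min\Big\{\sum_\nu\kappa_\nu L_{\nu\nu}:\ L\succeq0,\ \text{with off-diagonal elements (\ref{eq:Loewner})}\Big\},
\label{eq:SDP}
\end{equation}
\textit{and $N$ tones suffice to come arbitrarily close to this value.} The search over all waveforms has become a semidefinite program in $N$ unknowns, followed by one generalized eigenvalue problem.

\subsection{Ferromagnetic and kink Hamiltonians}

All the targets of Ref.~\cite{WF} come from one beat note, so $\lambda_\nu=c^2/(\mu-\omega_\nu)$. Define the mode amplitudes $v_\nu=\sqrt{\kappa_\nu}\,|c|/|\mu-\omega_\nu|$. The tone that defines the target costs $\sum_\nu v_\nu^2$. We ask whether another waveform can produce the same couplings more cheaply.

After rescaling rows and columns, Eq.~(\ref{eq:SDP}) asks for the least trace of a positive semidefinite matrix $L$ with off-diagonal elements $v_\nu v_{\nu'}$. This is minimum-trace factor analysis with one factor, for which the polygon criterion below is known~\cite{Delorme,Saunderson}. For any complex numbers $e_\nu$ of unit modulus,
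\begin{equation}
0\le e^\dagger Le={\rm Tr}\,L-\sum_\nu v_\nu^2+\Big|\sum_\nu v_\nu e_\nu\Big|^2 .
\label{eq:test}
\end{equation}
Let $v_a$ be the largest amplitude and $w$ the sum of the others. If $v_a\le w$, the amplitudes are the sides of a closed polygon. The last term can then be made zero, so $L=vv^T$ is optimal.

If $v_a>w$, the last term can be made $(v_a-w)^2$. The resulting bound on the trace is met by $L_{aa}=v_aw$ and $L_{\nu\nu}=v_\nu^2+v_\nu(v_a-w)$ for $\nu\ne a$. This matrix is positive semidefinite. With $q=\sum_{\nu\ne a}v_\nu x_\nu$, the Cauchy--Schwarz inequality gives
\begin{equation}
x^TLx=v_awx_a^2+2v_ax_aq+q^2+(v_a-w)\sum_{\nu\ne a}v_\nu x_\nu^2\ \ge\ \frac{v_a}{w}(wx_a+q)^2 .
\end{equation}
The two cases combine into
\begin{equation}
\Lambda=\sum_\nu v_\nu^2-\big[\max(v_a-w,0)\big]^2 .
\label{eq:polygon}
\end{equation}
Thus \textit{a single tone is optimal among all global waveforms if and only if no mode amplitude exceeds the sum of the others.} Table~\ref{tab} evaluates Eq.~(\ref{eq:polygon}) at detunings used in Ref.~\cite{WF}.

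\begin{table}[h]
\caption{Optimal cost divided by the cost of a single tone, at zero temperature, for the four-ion chain of Ref.~\cite{WF}. The mode frequencies are $1$, $0.9788$, $0.9482$, and $0.9088$ in units of $\omega_{CM}$.}
\label{tab}
\begin{tabular}{|c|ccccccc|}
\hline
$\mu/\omega_{CM}$ & 1.038 & 1.019 & 1.0095 & 1.0038 & 1.00095 & 0.9905 & 0.9810\\
\hline
$\Lambda/\sum_\nu v_\nu^2$ & 1 & 0.99 & 0.83 & 0.47 & 0.14 & 1 & 0.39\\
\hline
\end{tabular}
\end{table}

The gain is unbounded near a mode. Let $\mu\to\omega_1$ with $\lambda_1$ fixed, so that the couplings tend to a uniform value $J_0=2\lambda_1/N$. The cost of the single tone diverges. The convex function $\Lambda$ is continuous, and Eq.~(\ref{eq:polygon}) tends to
\begin{equation}
\Lambda=N|J_0|\sum_{\nu>1}\frac{\sqrt{\kappa_1\kappa_\nu}}{\omega_1-\omega_\nu}.
\label{eq:uniform}
\end{equation}

The ferromagnet-to-kink transition occurs for $\omega_3<\mu<\omega_2$~\cite{Lin,WF}. In this range $\lambda_3$ is the largest weight and $\lambda_2$ the smallest. The matrix $2\sum_\nu\lambda_\nu b^\nu b^{\nu T}$ and its diagonal part both have spectra in $[2\lambda_2,2\lambda_3]$, so $\|J\|_{\rm op}\le2(\lambda_3-\lambda_2)$. Positivity of $L$ requires $L_{22}+L_{33}\ge2|L_{23}|$, and therefore
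\begin{equation}
\Lambda\ge\frac{\|J\|_{\rm op}}{\omega_2-\omega_3}.
\end{equation}
For these Hamiltonians, \textit{the spacing of two adjacent modes limits the usable coupling strength for every global waveform}. This restriction, encountered in Ref.~\cite{WF} with a constant drive, cannot be removed by shaping the pulse.

\subsection{Dependence on the number of ions}

Consider a sequence of crystals at zero temperature whose frequencies lie in a fixed closed interval $I$. Assume that their normalized densities of states converge weakly to a measure $\varrho$ whose support is all of $I$. Let the target weights be $\lambda_\nu=F(\omega_\nu)$, with $F$ continuously differentiable on $I$. The kernel $F[x,y]=[F(x)-F(y)]/(x-y)$, with $F[x,x]=F'(x)$, is then continuous.

Loewner's theorem~\cite{Loewner,Donoghue} states that three conditions are equivalent. The first is that every finite matrix $F[x_a,x_b]$ is positive semidefinite. The second is that $F$ is operator monotone in the interior of $I$. The third is that, in this interior,
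\begin{equation}
F(\omega)=a_0+a_1\omega+\int\Big[\frac1{\mu-\omega}-\frac{\mu}{1+\mu^2}\Big]dm(\mu),
\end{equation}
where $a_1\ge0$ and $m$ is a positive measure with no mass in the interior of $I$. In physical terms, these are the mixtures of beat notes outside the phonon band.

Suppose that $F$ is operator monotone. Then $L_{\nu\nu}=F'(\omega_\nu)$ is allowed in Eq.~(\ref{eq:SDP}). On the other hand, every completion obeys $L_{\nu\nu}+L_{\nu+1,\nu+1}\ge2F[\omega_\nu,\omega_{\nu+1}]$. Hence
\begin{equation}
\sum_{\nu<N}F[\omega_\nu,\omega_{\nu+1}]\le\Lambda\le\sum_\nu F'(\omega_\nu).
\end{equation}
The largest mode spacing tends to zero because $\varrho$ has full support. Both sides are therefore $N\int F'd\varrho+o(N)$.

Suppose instead that $F$ is not operator monotone. Then $\sum_{a,b}\xi_a\xi_bF[x_a,x_b]<0$ for some points $x_a$ and real $\xi_a$. Replace each point by a narrow continuous bump of $\varrho$-integral $\xi_a$, and rescale the sum. This gives a continuous function $q$ with $|q|\le1$ and $\iint q(x)q(y)F[x,y]\,d\varrho\,d\varrho=-c_0<0$. Testing $L\succeq0$ on the vector $q_\nu=q(\omega_\nu)$ yields
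\begin{equation}
{\rm Tr}\,L\ge\sum_\nu q_\nu^2L_{\nu\nu}\ge-\sum_{\nu\ne\nu'}q_\nu q_{\nu'}F[\omega_\nu,\omega_{\nu'}]=[c_0+o(1)]N^2 .
\end{equation}
The diagonally dominant completion $L_{\nu\nu}=\sum_{\nu'\ne\nu}|L_{\nu\nu'}|$ shows that $\Lambda\le N^2\max|F'|$.

We have obtained a dichotomy. \textit{With global beams, $\Lambda/N\to\int F'd\varrho$ if $F$ is operator monotone, and otherwise $\Lambda$ is of exact order $N^2$.} In the second case, Eq.~(\ref{eq:closed}) forces the duration of any closed-loop waveform to grow at least linearly with $N$ if the mean dressing per ion is to stay bounded. A linear growth of the minimal gate time was observed numerically for dense, individually addressed gates in Ref.~\cite{Peleg}.

The simplest example is exact for every crystal. The far-detuned dipolar couplings have $F(\omega)=a_1\omega$ with $a_1>0$, and Eq.~(\ref{eq:test}) with equal amplitudes gives $\Lambda=a_1N$. For the opposite sign, the test vector $\mathbf 1$ and diagonal dominance give $\Lambda=a_1N(N-1)$. Following the highest excited state, as in Ref.~\cite{WF}, is here cheaper than reversing the couplings by a factor of exactly $N-1$.

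\subsection{Individual addressing}

Now let $\mathcal A=\mathbb C^N$. Define the hopping matrix $K=\sum_\nu\omega_\nu b^\nu b^{\nu T}$ and its resolvent $\mathcal G=(\mu-K)^{-1}$. Regard $Y$ as a symmetric matrix with zero diagonal. By Eq.~(\ref{eq:dual}), $\Lambda(J)$ is the maximum of $Y\cdot J$ subject to
\begin{equation}
\Big[\delta_{jk}\sum_\nu\frac{\kappa_\nu(b_j^\nu)^2}{(\mu-\omega_\nu)^2}-Y_{jk}\mathcal G_{jk}(\mu)\Big]_{j,k}\succeq0
\qquad\text{for all real }\mu\notin\{\omega_\nu\}.
\end{equation}
Multiplying by $\prod_\nu(\mu-\omega_\nu)^2$ turns this matrix into a polynomial in $\mu$ of degree less than $2N$. A real symmetric matrix polynomial in one variable is positive semidefinite on the real line if and only if it equals $Q^TQ$ for a real matrix polynomial $Q$~\cite{Choi}. Thus $\Lambda$ is again the value of a semidefinite program, of size polynomial in $N$.

There is also a simple geometric bound. Splitting amplitudes into real and imaginary parts changes neither $\mathcal J$ nor $\mathcal D$, so we may take every tone to have real $c$. Put $A=\mathcal G\,{\rm diag}(c)$, so that ${\rm Tr}\,A^TA\le\mathcal D$. For any real diagonal matrix $u$ we have $[u,\mathcal G]=\mathcal G[u,K]\mathcal G$, and hence $[u,\mathcal J]=2A^T[u,K]A$. Taking trace norms and summing over tones gives
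\begin{equation}
\Lambda(J)\ge\frac{\|[u,J]\|_1}{2\,\|[u,K]\|_{\rm op}}
\end{equation}
whenever the denominator is nonzero. If $u$ lists the ion positions, then $v_{\max}=\|[u,K]\|_{\rm op}$ is the largest phonon velocity. \textit{Coupling a single pair of ions at distance $r$ therefore costs at least $|J_{jk}|\,r/v_{\max}$, with any beams.} For two ions at zero temperature this bound is $2|J_{12}|/(\omega_1-\omega_2)$, which Eq.~(\ref{eq:uniform}) attains.

\section{Discussion and conclusions}

The phonon error of an analog Ising simulator has an exact floor, set by the normal modes, their temperatures, and the target couplings. More laser power does not lower it. For a simulation that must be accurate at all times, the floor is $\Lambda/T$. For spin-flip probabilities measured at the end of a run, it is a total relative loss of $4\Lambda/T$. The schemes requested in Ref.~\cite{WF} exist to a precise extent. When one mode dominates, multitone drives can improve on a single tone by an arbitrarily large factor. When the mode amplitudes close a polygon, no global waveform improves on it at leading order.

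The scope of these statements is as follows. Equations~(\ref{eq:closed}) and (\ref{eq:sumrule}) hold at any duration, while Eqs.~(\ref{eq:main}) and (\ref{eq:law}) take $T\to\infty$ at fixed $N$. We have not made their remainders uniform in $N$. They do not forbid a much smaller infidelity at one preselected instant, which is what Ref.~\cite{Sheils} achieves. We have also assumed a static harmonic trap, the Lamb--Dicke limit, forces along the Ising axis, and fields of the same order as the couplings. It remains open whether forces along several spin axes, strong decoupling pulses, or modulation of the trap can go below $\Lambda$.

\appendix

\section{Expansion of the entanglement evolution operator}

In the Ising basis, the element $(s',s)$ of $e^{iW}H_Be^{-iW}-H_B$ is
\begin{equation}
(H_B)_{s's}\big(e^{i[W(s')-W(s)]+i\gamma}-1\big),
\end{equation}
where $i\gamma=[W(s'),W(s)]/2$ is a number of order $D$. We use $|e^{ix}-1|\le|x|$, $|e^{ix}-1-ix|\le x^2/2$, and Wick's theorem. For $D\le1$ they give the first bound in Eq.~(\ref{eq:first}), together with
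\begin{equation}
\tilde H=iU_{\rm spin}^\dagger[W,H_B]U_{\rm spin}+O(D/T),\qquad e^{-iW}=1-iW+O(D).
\label{eq:linear}
\end{equation}
The second bound in Eq.~(\ref{eq:first}) follows from
\begin{equation}
U_{\rm ent}(t)=1-i\int_0^tU_{\rm ent}(t,t')\tilde H(t')\,dt',
\label{eq:duhamel}
\end{equation}
because the unitary in the integrand stands on the left.

For the next order, let $\phi$ and $\phi'$ be Hermitian linear forms in the phonon operators with variances $O(d)$. Their commutator is a number of order $d$, and $\phi e^{i\phi'}=e^{i\phi'}(\phi+i[\phi,\phi'])$. Hence
\begin{equation}
\|(e^{i\phi}-1)(e^{i\phi'}-1)\|\le\|\phi(e^{i\phi'}-1)\|\le\|\phi'\phi\|+|[\phi,\phi']|=O(d).
\end{equation}
Additional phases of order $d$ do not change this estimate. Both $T\tilde H$ and $e^{-iW}-1$ are finite sums of such factors multiplied by bounded spin operators. It follows that $\tilde H(t'')\tilde H(t')=O(d/T^2)$ and $(e^{-iW}-1)U_{\rm spin}R=O(d)$. Iterating Eq.~(\ref{eq:duhamel}) once gives $U_{\rm ent}=1-iR+O(d)$. Inserting this in Eq.~(\ref{eq:factor}) proves Eq.~(\ref{eq:second}).

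\section{Open phase-space trajectories}

Every $\alpha(t)$, and hence $\bar\alpha$, lies in the space $\mathcal V$ of arrays $g_{j\nu}z_{j\nu}$ in which each vector $(z_{j\nu})_j$ belongs to $\mathcal A+i\mathcal A$. The $2N$ functions $\cos\omega_\nu t$ and $\sin\omega_\nu t$ are linearly independent on a unit interval. A real function $k(t)$ on that interval can therefore give the $N$ integrals $\int ke^{i\omega_\nu t}dt$ any prescribed complex values.

Multiply such functions by the vectors of a basis of $\mathcal A$ and add. For any $\beta\in\mathcal V$, this gives an allowed force of unit duration and size at most $C\|\beta\|$ that changes $\alpha$ by $\beta$. The constant does not depend on when the force is applied, because a time shift only changes the phase of each mode.

On $[t_1,t_2]$, the shifted trajectory $\alpha-\bar\alpha$ is driven by the same force as $\alpha$. Precede it by a unit pulse that takes $0$ to $\alpha(t_1)-\bar\alpha$, and follow it by one that takes $\alpha(t_2)-\bar\alpha$ to $0$. The result is a closed loop, to which Eq.~(\ref{eq:closed}) applies. The two pulses contribute $O(\max D)$ to each side. By Eq.~(\ref{eq:theta}), the shift changes $\Theta(t_2)-\Theta(t_1)$ by a term bilinear in $\bar\alpha$ and $\alpha(t_2)-\alpha(t_1)$, which is also $O(\max D)$. This proves Eq.~(\ref{eq:open}).

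\section{Waveforms that attain the limit}

Fix nonzero tones $f^{(m)}(t)$ with $\sum_m\mathcal J_m=J$ and $\sum_m\mathcal D_m=\Lambda'$, and put $w_m=\mathcal D_m/\Lambda'$. Fix also a real, infinitely differentiable envelope $\chi$ with compact support in $(0,1)$ and $\int\chi^2=1$. Constants in this appendix may depend on these choices.

Divide the run into $\lceil T^{2/3}\rceil$ cycles of equal length $\ell\simeq T^{1/3}$. Divide each cycle into slots of lengths $w_m\ell$. In slot $m$ apply
\begin{equation}
f(t)=(w_mT)^{-1/2}\chi_m(t)f^{(m)}(t),
\end{equation}
where $\chi_m$ is $\chi$ stretched to fill the slot. Take $B_j(t)=h_j(t/T)/T$.

Repeated integration by parts shows that a completed slot changes $\alpha$ by $O(T^{-1/2}\ell^{-n})$ for every $n$. Inside slot $m$ it gives
\begin{equation}
\alpha_{j\nu}(t)=\frac{g_{j\nu}}{\sqrt{w_mT}}\sum_{(\mu,c)}c_je^{i(\omega_\nu-\mu)t}
\Big[\frac{\chi_m}{i(\omega_\nu-\mu)}+\frac{\dot\chi_m}{(\omega_\nu-\mu)^2}\Big]+O(T^{-1/2}\ell^{-2}),
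\label{eq:adiabatic}
\end{equation}
where the sum runs over the one or two exponentials of the tone. In particular, $D=O(1/T)$.

Insert Eq.~(\ref{eq:adiabatic}) in Eq.~(\ref{eq:theta}) and integrate over a slot. The nonoscillating terms proportional to $\chi_m\dot\chi_m$ integrate to zero. The terms that oscillate at $2\mu$ give less than any power of $1/\ell$. The slot therefore adds $(\ell/T)[\mathcal J_m+O(\ell^{-2})]$ to $\Theta$. In the same way it adds $(\ell/T)[\mathcal D_m+O(\ell^{-1})]$ to $\int D\,dt$. Integrating Eq.~(\ref{eq:adiabatic}) itself gives $O(T^{-1/2})$ from the oscillating terms and $O(T^{1/2}\ell^{-2})$ from the remainder. Altogether,
\begin{equation}
\Delta(t)\equiv\Theta(t)-\frac{Jt}{T}=O\Big(\frac\ell T+\frac1{\ell^2}\Big)=O(T^{-2/3}),\qquad
\int_0^TD\,dt\to\Lambda',\qquad\int_0^t\alpha\,dt'=O(T^{-1/6}).
\label{eq:three}
\end{equation}

The operator $e^{i\hat\Delta}U_{\rm spin}$ is generated by $\hat J/T+e^{i\hat\Delta}H_Be^{-i\hat\Delta}$, which differs from the target Hamiltonian by $O(T^{-5/3})$. Hence $U_{\rm spin}=V+O(T^{-2/3})$. Equation~(\ref{eq:linear}) then gives
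\begin{equation}
R=i\sum_j\int_0^t\phi_j\,V^\dagger[\sigma_j^x,H_B]V\,dt'+O(1/T).
\end{equation}
The spin factor is $O(1/T)$, and its time derivative is $O(1/T^2)$. Integrating by parts with the last estimate in Eq.~(\ref{eq:three}) shows that $R=O(1/T)$. Equation~(\ref{eq:second}) becomes $V^\dagger U=1-iV^\dagger WV+O(T^{-2/3})$. The operator $V^\dagger WV$ has no identity string, so
\begin{equation}
\varepsilon(t)=D(t)+O(T^{-7/6}).
\end{equation}
This is a tracking family with $\int_0^T\varepsilon\,dt\to\Lambda'$.

In the rotating-wave model each tone is one exponential, and Eq.~(\ref{eq:adiabatic}) gives $TD=\chi_m^2\Lambda'+o(1)$ uniformly in $t$. We may choose $\max\chi^2$ as close to $1$ as we like, and $\Lambda'$ as close to $\Lambda$. This completes the proof of Eq.~(\ref{eq:law}).

Finally, Eqs.~(\ref{eq:G}) and (\ref{eq:three}) show that the phase of $\langle G_j^\dagger(t)G_j(t')\rangle$ is $O(T^{-2/3})$. The inequality in Eq.~(\ref{eq:r}) is then an equality up to $O(T^{-4/3})$. The average of $\alpha$ over the run is $O(T^{-7/6})$, and so $\sum_j(1-r_j)=4\Lambda'/T+o(1/T)$.

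\end{document}
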